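\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{tikz}
\usepackage[breaklinks,colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the nonexistence of\\ uniformly most reliable graphs of least corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A simple graph is a \emph{uniformly most reliable graph} (UMRG) if, whatever the common failure probability of its edges, no simple graph with the same numbers of vertices and edges is more likely to stay connected. Romero and Safe proved that, for every positive integer $s$, no UMRG has $12s+4$ vertices and $12s+8$ edges. These classes have corank $5$, the least corank at which a UMRG can fail to exist, and they refute a conjecture of Ath and Sobel. We give a short, self-contained proof of this theorem. A convexity argument and the inequality of arithmetic and geometric means replace the extremal theorems quoted in the original proof. Two $5\times5$ determinants, both evaluated through one matrix identity, replace its enumeration of $5$-edge-cuts.
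\end{abstract}

\section{Introduction}\label{section:intro}

Let the edges of a simple graph $G$ fail independently, each with probability $\rho\in[0,1]$. The \emph{reliability} $R_G(\rho)$ is the probability that the surviving edges connect all the vertices. Following Boesch~\cite{Boesch}, we call $G$ a \emph{uniformly most reliable graph} (UMRG) if $R_G\geq R_H$ on $[0,1]$ for all simple graphs $H$ with as many vertices and edges as $G$. We write $\mathcal C_{n,m}$ for the class of connected simple graphs with $n$ vertices and $m$ edges. The \emph{corank} of a connected graph with $n$ vertices and $m$ edges is $m-n+1$.

Boesch conjectured that every nonempty class $\mathcal C_{n,m}$ contains a UMRG. This is true up to corank $4$; see \cite{BLS,Wang94} and the corrected treatment by Landgren and Steif~\cite{LS}. It is false for infinitely many dense classes~\cite{Kelmans,MCPP,BC}. Ath and Sobel~\cite{AS} conjectured that it remains true for corank $c\in\{5,6,7,8\}$ when $n\geq 2c-2$. Romero and Safe showed that both conjectures already fail at corank $5$.

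\begin{theorem}[Romero and Safe~\cite{RS}]\label{theorem:main}
If $s$ is a positive integer, then $\mathcal C_{12s+4,12s+8}$ contains no UMRG.
\end{theorem}

Their proof singles out one subdivision of the Wagner graph as the only possible UMRG. This step uses extremal theorems from~\cite{Wang94,Wang97}, the list of cubic graphs on $8$ vertices, and the perfect matchings of two of those graphs. They then show that a second subdivision has more spanning trees. For this they sort the $400$ five-edge cuts of the Wagner graph into four families and count each family, case by case, in both subdivisions.

Later, Landgren and Steif~\cite{LS} found another infinite family of classes of corank $5$ without a UMRG. Romero~\cite{Romero} extended the enumeration of~\cite{RS} to exclude UMRGs of corank $5$ for all $n\geq167$, which covers Theorem~\ref{theorem:main} for $s\geq14$. Brand, Cohen, Haber, and Barzel~\cite{BCHB} obtained nonexistence results for several families of fixed corank and sufficiently large order.

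We prove Theorem~\ref{theorem:main} for all $s\geq1$, without assuming any result on reliability or any list of graphs. The two-step strategy and the two subdivisions are those of~\cite{RS}; our contribution is a simpler execution of each step. Near $\rho=0$, convexity settles the $2$-edge-cuts, the inequality of arithmetic and geometric means settles the $3$-edge-cuts, and parity settles the $4$-edge-cuts. Near $\rho=1$, we enumerate no cuts. We count spanning trees by the Gram determinant of five cycles, chosen so that both counts follow from an identity $K^2=2I$ for a $4\times4$ matrix $K$.

Sections~\ref{section:basics} and~\ref{section:background} fix the notation and recall two necessary conditions for being a UMRG. Section~\ref{section:preliminary} contains two structural lemmas. Section~\ref{section:zero} treats $\rho$ near $0$, and Section~\ref{section:main} counts spanning trees and completes the proof.

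\section{Basic definitions}\label{section:basics}

Graphs are finite and, unless called simple, may have loops and parallel edges. A \emph{$k$-edge-cut} of $G$ is any set $F$ of $k$ edges such that $G-F$ is disconnected. We write $\mu_k(G)$ for the number of $k$-edge-cuts and $t(G)$ for the number of spanning trees. The \emph{boundary} $\partial S$ of $S\subseteq V(G)$ consists of the edges with exactly one endpoint in $S$. The boundary of a single vertex is a \emph{star}. In a connected graph, $\partial S$ determines $S$ up to complementation.

The \emph{Wagner graph} $W$ has vertices $1,\ldots,8$, read modulo $8$. It consists of the \emph{rim}, an $8$-cycle with edges $e_i=\{i,i+1\}$, and four \emph{spokes} $\{i,i+4\}$. We use the following sets of rim edges (see Figure~\ref{figure:W}):
\[ A=\{e_1,e_3,e_5,e_7\},\qquad B=\{e_2,e_4,e_6,e_8\},\qquad X=\{e_2,e_5,e_7,e_8\}. \]
The graph of the $3$-dimensional cube is denoted by $Q$.

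Throughout, $s$ is a fixed positive integer, $a=s$, and $b=s+1$. For a set $Y$ of four edges of $W$, let $W_s^Y$ be obtained from $W$ by replacing each edge in $Y$ with a path of $a$ edges and each other edge with a path of $b$ edges. Then $W^Y_s\in\mathcal C_{12s+4,12s+8}$. In~\cite{RS}, the set $A$ is called $M_1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.5mm,font=\small}]
\begin{scope}
\foreach \i in {1,...,8} \node[v] (p\i) at ({135-45*\i}:1.4) {$\i$};
\foreach \i/\j in {2/3,4/5,6/7,8/1,1/5,2/6,3/7,4/8} \draw (p\i)--(p\j);
\foreach \i/\j in {1/2,3/4,5/6,7/8} \draw[dashed,thick] (p\i)--(p\j);
\end{scope}
\begin{scope}[xshift=5.5cm]
\foreach \i in {1,...,8} \node[v] (q\i) at ({135-45*\i}:1.4) {$\i$};
\foreach \i/\j in {1/2,3/4,4/5,6/7,1/5,2/6,3/7,4/8} \draw (q\i)--(q\j);
\foreach \i/\j in {2/3,5/6,7/8,8/1} \draw[dashed,thick] (q\i)--(q\j);
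\end{scope}
\end{tikzpicture}
\caption{The Wagner graph with $A$ (left) and $X$ (right) dashed.\label{figure:W}}
\end{figure}

\section{Background}\label{section:background}

The next lemma is standard (see~\cite{BC}). We include its proof.

\begin{lemma}\label{lemma:ends}
Let $G,H\in\mathcal C_{n,m}$, where $G$ is a UMRG. Then the sequence $(\mu_0(G),\ldots,\mu_m(G))$ is lexicographically at most $(\mu_0(H),\ldots,\mu_m(H))$, and $t(G)\geq t(H)$.
\end{lemma}
\begin{proof}
We have $R_G(\rho)-R_H(\rho)=\sum_k(\mu_k(H)-\mu_k(G))\rho^k(1-\rho)^{m-k}$. For small $\rho>0$, this sum has the sign of its first nonzero term, which gives the first assertion. The second holds because $R_G(\rho)/(1-\rho)^{n-1}\to t(G)$ as $\rho\to1$, and likewise for $H$.
\end{proof}

\section{Preliminaries}\label{section:preliminary}

Let $G$ be connected and bridgeless. Two edges of $G$ are in the same \emph{series class} if they lie on exactly the same cycles. Choose one edge from each class and contract all the other edges. We call the resulting graph $D$ a \emph{reduction} of $G$. The \emph{length} $\ell(e)$ of an edge $e$ of $D$ is the size of its class, and the \emph{weight} of $F\subseteq E(D)$ is $w(F)=\prod_{e\in F}\ell(e)$. Series classes are a standard notion of matroid theory, and a closely related reduction is used in~\cite{LS}.

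\begin{lemma}\label{lemma:reduction}
Let $D$ be a reduction of a connected bridgeless graph $G$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:pairs} Two distinct edges form an edge-cut of $G$ if and only if they are in the same class. Hence $\mu_2(G)=\sum_{e\in E(D)}\binom{\ell(e)}2$.
\item\label{it:three} $D$ has the same corank as $G$ and has no edge-cut with fewer than three edges.
\item\label{it:count} The number of $k$-sets of edges whose removal leaves $G$ connected is the total weight of the $k$-sets of edges whose removal leaves $D$ connected.
\end{enumerate}
\end{lemma}
\begin{proof}
A pair $\{e,f\}$ is an edge-cut exactly when $f$ is a bridge of $G-e$, that is, when every cycle through $f$ contains $e$. The roles of $e$ and $f$ can be exchanged, so \ref{it:pairs} follows.

Every cycle is a union of classes and so contains a chosen edge. Thus the contracted edges form a forest, and the corank is preserved. Also, for $F\subseteq E(D)$, the graph $D-F$ is connected if and only if $G-F$ is. With \ref{it:pairs}, this gives \ref{it:three}.

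Suppose that $G-F$ is connected. By \ref{it:pairs}, $F$ meets each class at most once. Each $e\in F$ lies on a cycle of the connected graph $G-(F\setminus\{e\})$, and this cycle contains the whole class of $e$. So we may exchange $e$ for any edge of its class and $G-F$ stays connected. Therefore, among the sets meeting each class at most once, connectedness of $G-F$ depends only on which classes $F$ meets. This proves \ref{it:count}.
\end{proof}

In a cubic graph, we call the boundary of a vertex set inducing a $4$-cycle a \emph{square cut}.

\begin{lemma}\label{lemma:cubic}
Let $D$ be a triangle-free simple cubic graph on $8$ vertices.
\begin{enumerate}[label=(\roman*)]
\item\label{it:cuts} The edge-cuts of $D$ with at most three edges are the stars. The $4$-edge-cuts are, without repetition, the stars with one edge added, the boundaries of pairs of adjacent vertices, and the square cuts.
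\item\label{it:WQ} $D$ is isomorphic to $W$ or $Q$. The square cuts of $W$ are $A$ and $B$. Those of $Q$ are its three classes of four edges with a common direction.
\end{enumerate}
\end{lemma}
\begin{proof}
Every edge-cut contains some $\partial S$ with $1\leq|S|\leq4$, and $|\partial S|=3|S|-2|E(D[S])|$. A triangle-free graph has at most two edges on three vertices, and at most four edges on four vertices, with equality only for the $4$-cycle. Hence $|\partial S|\leq4$ only if $S$ is a single vertex, with $|\partial S|=3$, or induces an edge or a $4$-cycle, with $|\partial S|=4$. There is no repetition, because two stars together have at least five edges and the boundaries of the last two kinds are distinct and contain no star. This proves \ref{it:cuts}.

The six paths of length $2$ starting at a given vertex end among its four non-neighbors, so $D$ has a $4$-cycle $x_1x_2x_3x_4$. The other four vertices have the same boundary, so they too induce a $4$-cycle. Label them $y_1,\ldots,y_4$, with $y_i$ adjacent to $x_i$. Their cycle is $y_1y_2y_3y_4$, $y_1y_2y_4y_3$, or $y_1y_3y_2y_4$, and the last two choices differ by a cyclic shift of the indices. So there are at most two possibilities for $D$. The graphs $Q$ and $W$ both qualify, and only $Q$ is bipartite.

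The $4$-cycles of $Q$ are its faces. A $4$-cycle of $W$ must use two spokes, so its vertices are $i,i+1,i+5,i+4$ for some $i$. Taking boundaries gives the stated square cuts.
\end{proof}

In particular, $W$ has no edge-cut with fewer than three edges. By Lemma~\ref{lemma:reduction}\ref{it:pairs}, the series classes of $W_s^Y$ are its twelve paths. Its reduction is therefore $W$, with length $a$ on $Y$ and length $b$ elsewhere.

\section{Most reliable graphs near zero}\label{section:zero}

In this section, $G$ is a graph in $\mathcal C_{12s+4,12s+8}$ whose sequence $(\mu_k(G))_k$ is lexicographically at most that of $W_s^A$. Since $\mu_1(W_s^A)=0$, the graph $G$ is bridgeless. Let $D$ be a reduction of $G$. We determine $D$ and its lengths by comparing $\mu_2$, $\mu_3$, and $\mu_4$ in turn.

\subsection{Minimization of \texorpdfstring{$\mu_2$ and $\mu_3$}{mu2 and mu3}}

The conclusions of the next two lemmas go back to Bauer et al.~\cite{Bauer} and to~\cite{Wang97}, respectively.

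\begin{lemma}\label{lemma:mu2}
$D$ is a simple cubic graph on $8$ vertices, with four edges of length $a$ and eight of length $b$. In particular, $\mu_2(G)=\mu_2(W_s^A)$.
\end{lemma}
\begin{proof}
Let $D$ have $p$ vertices, and hence $p+4$ edges. If $p\geq2$, every star has at least three edges, so $3p\leq2(p+4)$. Thus $p\leq8$ and $D$ has at most twelve edges. Pad the list of lengths with zeros to get twelve integers $x_i$ with sum $12s+8$. By strict convexity, $\mu_2(G)=\sum_i\binom{x_i}2$ is smallest exactly when the $x_i$ differ by at most one, that is, when four equal $a$ and eight equal $b$. The graph $W_s^A$ attains this minimum, so $G$ does too. Then $p=8$ and $3p=2(p+4)$, so $D$ is cubic and loopless. If two edges joined the same vertices $u$ and $v$, we would have $|\partial\{u,v\}|\leq2$, contrary to Lemma~\ref{lemma:reduction}\ref{it:three}.
\end{proof}

Let $M$ be the set of edges of $D$ of length $a$, and let $\omega_k(D,M)$ be the total weight of the $k$-edge-cuts of $D$. The total weight of \emph{all} $k$-sets of edges depends only on the list of lengths. So Lemma~\ref{lemma:reduction}\ref{it:count} gives, for every $k$,
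\begin{equation}\label{eq:difference}
\mu_k(G)-\mu_k(W_s^A)=\omega_k(D,M)-\omega_k(W,A).
\end{equation}

\begin{lemma}\label{lemma:mu3}
$D$ is triangle-free, $M$ is a perfect matching of $D$, and $\mu_3(G)=\mu_3(W_s^A)$.
\end{lemma}
\begin{proof}
Each edge lies in two stars, so the product of the weights of the eight stars is $(a^4b^8)^2=(ab^2)^8$. By the inequality of arithmetic and geometric means,
\[ \omega_3(D,M)\geq8ab^2, \]
with equality if and only if every star has weight $ab^2$ and there is no other $3$-edge-cut. Equality holds for $(W,A)$ by Lemma~\ref{lemma:cubic}\ref{it:cuts}, and hence for $(D,M)$ by~\eqref{eq:difference}. So every star contains exactly one edge of $M$. The boundary of a triangle would be a $3$-edge-cut other than a star, so $D$ has no triangle.
\end{proof}

\subsection{Minimization of \texorpdfstring{$\mu_4$}{mu4}}

As in~\cite{RS}, we first set aside the $4$-edge-cuts whose total weight does not depend on $(D,M)$.

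\begin{proposition}\label{proposition:zero}
Some isomorphism from $D$ to $W$ maps $M$ to $A$. Consequently, $t(G)=t(W_s^A)$.
\end{proposition}
\begin{proof}
We use the three kinds of $4$-edge-cuts in Lemma~\ref{lemma:cubic}\ref{it:cuts}. Since $M$ is a perfect matching, the first kind has total weight $8ab^2(3a+6b)$ and the second has total weight $4b^4+8a^2b^2$. The same values hold for $(W,A)$, whose square cuts have total weight $a^4+b^4$. By~\eqref{eq:difference}, the square cuts of $D$ have total weight at most $a^4+b^4$.

We claim that some square cut misses $M$. Each side of a square cut has four vertices, so the cut contains an even number of edges of $M$. By Lemma~\ref{lemma:cubic}\ref{it:WQ}, we may assume that $D$ is $Q$ or $W$. The three square cuts of $Q$ are disjoint and $|M|=4$, so one of them misses $M$. In $W$, if $M$ met both $A$ and $B$, it would have two edges in each. This is impossible, because the only perfect matchings of the rim are $A$ and $B$.

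Thus one square cut has weight $b^4$. Every other square cut has weight at least $a^4$, with equality only if it equals $M$. Hence there is just one other square cut, and it is $M$. This means that $D=W$ and $M\in\{A,B\}$, and the rotation $i\mapsto i+1$ exchanges $A$ and $B$. The last assertion is Lemma~\ref{lemma:reduction}\ref{it:count} with $k=5$.
\end{proof}

\section{Proof of the main result}\label{section:main}

It remains to compare $t(W_s^A)$ with $t(W_s^X)$. We use the classical fact that the number of spanning trees is the determinant of the lattice of integer flows (see~\cite{BHN}), and we prove the version that we need.

Orient $e_i$ from $i$ to $i+1$, and let $f_i$ be the spoke oriented from $i$ to $i+4$, so that $f_5=-f_1$. Regard the rim and the four $4$-cycles of $W$ as vectors with coordinates $e_1,\ldots,e_8,f_1,\ldots,f_4$:
\[ z_0=e_1+\cdots+e_8,\qquad z_i=e_i+f_{i+1}-e_{i+4}-f_i\quad(1\leq i\leq4). \]
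Let $Z$ be the $5\times12$ matrix with rows $z_0,\ldots,z_4$. For a set $Y$ of four rim edges, let $L$ be the diagonal matrix of the twelve lengths in the reduction of $W_s^Y$, and write $\ell_i=\ell(e_i)$. Taking inner products of the rows gives
\[
\Gamma_Y:=ZLZ^{\mathsf T}=\begin{pmatrix}4(a+b)&u^{\mathsf T}\\ u&\Lambda+bK\end{pmatrix},
\qquad\text{where}\qquad
K=\begin{pmatrix}0&-1&0&1\\-1&0&-1&0\\0&-1&0&-1\\1&0&-1&0\end{pmatrix},
\]
$u$ is the column vector with entries $\ell_i-\ell_{i+4}$, and $\Lambda$ is the diagonal matrix with entries $\ell_i+\ell_{i+4}+2b$, for $1\leq i\leq4$. The matrix $K$ has trace $0$ and satisfies
\[ K^2=2I. \]
(Up to relabeling and changes of sign, $K$ is the two-dimensional case of the signed cube matrix used by Huang~\cite{Huang}.)

\begin{lemma}\label{lemma:gram}
$\det\Gamma_Y=4\,t(W_s^Y)$.
\end{lemma}
\begin{proof}
For a set $F$ of five edges of $W$, let $Z_F$ consist of the corresponding columns of $Z$. The Cauchy--Binet formula gives $\det\Gamma_Y=\sum_F(\det Z_F)^2\,w(F)$.

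If $W-F$ is disconnected, then $F$ contains a nonempty boundary. Every cycle crosses this boundary equally often in both directions, so the columns of $Z_F$ are linearly dependent and $\det Z_F=0$.

Otherwise $W-F$ is a spanning tree. Its five fundamental cycles form a basis of the group of integer flows of $W$, and $Z_F$ lists the coordinates of $z_0,\ldots,z_4$ in this basis. Any two bases differ by a matrix of determinant $\pm1$, so $|\det Z_F|$ is the same for all such $F$. Taking $F=\{e_8,f_1,f_2,f_3,f_4\}$ shows that this common value is $2$. Now apply Lemma~\ref{lemma:reduction}\ref{it:count} with $k=5$.
\end{proof}

\begin{proposition}\label{proposition:trees}
$t(W_s^X)>t(W_s^A)$.
\end{proposition}
\begin{proof}
Put $d=a+3b$ and $N=d^2-2b^2$, so that $N>7b^2$.

For $Y=A$ we have $u=0$ and $\Lambda=dI+J$, where $J=\operatorname{diag}(-1,1,-1,1)$. Since $JK=-KJ$, we get $(J+bK)^2=(1+2b^2)I$. As $J+bK$ has trace $0$, its eigenvalues are $\pm\sqrt{1+2b^2}$, each twice. Hence $\det(\Lambda+bK)=(d^2-1-2b^2)^2=(N-1)^2$, and Lemma~\ref{lemma:gram} gives
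\[ t(W_s^A)=(a+b)(N-1)^2. \]

For $Y=X$ we have $\Lambda=dI$ and $u=(1,-1,1,1)^{\mathsf T}$, so $u^{\mathsf T}u=u^{\mathsf T}Ku=4$. The eigenvalues of $K$ are $\pm\sqrt2$, each twice, so $dI+bK$ has determinant $N^2$. Its inverse is $(dI-bK)/N$. Lemma~\ref{lemma:gram} and the Schur complement formula give
\[ t(W_s^X)=\frac{N^2}4\left(4(a+b)-\frac{4(d-b)}N\right)=(a+b)N(N-1)-bN. \]

Subtracting,
\[ t(W_s^X)-t(W_s^A)=(a+b)(N-1)-bN=aN-a-b, \]
which is positive because $aN\geq N>7b^2>a+b$.
\end{proof}

As a check, $N=14s^2+20s+7$, so the difference equals $14s^3+20s^2+5s-1$. This is the value obtained by enumeration in~\cite{RS}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Suppose that $G\in\mathcal C_{12s+4,12s+8}$ is a UMRG. By Lemma~\ref{lemma:ends} with $H=W_s^A$, the graph $G$ satisfies the hypothesis of Section~\ref{section:zero}. Propositions~\ref{proposition:zero} and~\ref{proposition:trees} then give $t(G)=t(W_s^A)<t(W_s^X)$. This contradicts Lemma~\ref{lemma:ends} with $H=W_s^X$.
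\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AS} Y.~Ath and M.~Sobel. Some conjectured uniformly optimal reliable networks. \emph{Probab. Engrg. Inform. Sci.}, 14:375--383, 2000.

\bibitem{BHN} R.~Bacher, P.~de la Harpe, and T.~Nagnibeda. The lattice of integral flows and the lattice of integral cuts on a finite graph. \emph{Bull. Soc. Math. France}, 125:167--198, 1997.

\bibitem{Bauer} D.~Bauer, F.~Boesch, C.~Suffel, and R.~Tindell. Combinatorial optimization problems in the analysis and design of probabilistic networks. \emph{Networks}, 15:257--271, 1985.

\bibitem{Boesch} F.~T. Boesch. On unreliability polynomials and graph connectivity in reliable network synthesis. \emph{J. Graph Theory}, 10:339--352, 1986.

\bibitem{BLS} F.~T. Boesch, X.~Li, and C.~Suffel. On the existence of uniformly optimally reliable networks. \emph{Networks}, 21:181--194, 1991.

\bibitem{BCHB} R.~Brand, R.~Cohen, S.~Haber, and B.~Barzel. On the most reliable graphs with fixed redundancy. arXiv:2603.01256, 2026.

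\bibitem{BC} J.~I. Brown and D.~Cox. Nonexistence of optimal graphs for all terminal reliability. \emph{Networks}, 63:146--153, 2014.

\bibitem{Huang} H.~Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Ann. of Math.}, 190:949--955, 2019.

\bibitem{Kelmans} A.~K. Kelmans. On graphs with randomly deleted edges. \emph{Acta Math. Acad. Sci. Hungar.}, 37:77--88, 1981.

\bibitem{LS} L.~F. Landgren and J.~E. Steif. A new framework for identifying most reliable graphs and a correction to the $K_{3,3}$-theorem. arXiv:2407.20217, 2024.

\bibitem{MCPP} W.~Myrvold, K.~H. Cheung, L.~B. Page, and J.~E. Perry. Uniformly-most reliable networks do not always exist. \emph{Networks}, 21:417--419, 1991.

\bibitem{Romero} P.~Romero. There are finitely many uniformly most reliable graphs of corank 5. arXiv:2412.20684.

\bibitem{RS} P.~Romero and M.~D. Safe. Nonexistence of uniformly most reliable graphs of least corank. arXiv:2303.00813, 2023.

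\bibitem{Wang94} G.~Wang. A proof of Boesch's conjecture. \emph{Networks}, 24:277--284, 1994.

\bibitem{Wang97} G.~Wang and L.~Zhang. The structure of max $\lambda$-min $m_{\lambda+1}$ graphs used in the design of reliable networks. \emph{Networks}, 30:231--242, 1997.

\end{thebibliography}

\end{document}
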